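\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\hw}{\hat w}

\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\\}

\title{Optimal Serial Dictatorships from Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planner who chooses the order of a serial dictatorship. She does not know the preferences, and may only ask what value an agent would get after a given sequence of other agents. Caragiannis and Rathi asked whether polynomially many such queries suffice to find an order of maximum welfare. We show that $O(n^3\log n)$ queries suffice for $n$ agents, for matchings, for arborescences, and under any matroid constraint. The planner never sees what an agent picks, does not know the matroid, and does not know how ties are broken. The best previous bound was $O(n^5)$. It was for matchings only, and used stronger queries which reveal the items picked.

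In addition, we show that the same queries determine the VCG payments, and that $\Omega(n^2)$ queries are necessary for both matchings and arborescences, even with the stronger queries.
\end{abstract}

\section{Introduction}

Dormitory rooms, offices and shifts are often handed out by letting people choose one after the other. This procedure, called serial dictatorship, asks very little of the participants: each takes the best option that is left. The only decision of the planner is the order, and the order can have a large effect on the welfare.

If the planner knows all the preferences, finding the best order for a matching market is easy. She computes a suitable maximum weight matching, and lets each agent act after the agents who hold the items he prefers. We consider a planner who has to learn the preferences through the procedure itself. A {\em value query} names an agent and a sequence of other agents, and returns the value he would get by acting right after them.

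This model is due to Caragiannis and Rathi \cite{CR23}. The state of the art is as follows:
\begin{enumerate}
\item For matchings and for arborescences, some order achieves the unconstrained optimum, and polynomially many value queries give a $2$-approximation \cite{CR23}.
\item For matchings, an optimal order can be found with $O(n^5)$ queries of a stronger kind. Such a query runs a whole sequence, and reveals the item and the value of every agent \cite{CMR25}.
\end{enumerate}
To the best of our knowledge, no polynomial bound was known for matchings with value queries, or for arborescences with either kind of query. The question raised in \cite{CR23} is:

\smallskip
\noindent{\em Can an order of maximum welfare be found with polynomially many value queries?}
\smallskip

We answer it positively, in a setting that contains both problems.

\begin{theorem}\label{thm:main}
For $n$ agents under any matroid constraint, a deterministic algorithm finds an order whose welfare is the unconstrained optimum, using $O(n^3\log n)$ value queries and polynomially many additions and comparisons.
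\end{theorem}

There are two difficulties. First, an agent reveals his value for an option only when everything he prefers is blocked, and the planner can block an option only by getting other agents to choose. Second, when values are tied, an agent can switch from one option to another and his answers will not show it. For example, suppose that $c$ takes item $x$, and then $h$ takes item $y$. A third agent $a$ wants only $x$. The natural way to replace $c$ by $a$ is to delete $c$ and put $a$ last. But $h$ may value $x$ and $y$ equally and break the tie in favor of $x$. He then takes $x$, reports the same value as before, and $a$ gets nothing.

Our main tool handles both difficulties by querying only the agent who is left out. With $O(n\log n)$ queries to him, we find for every other agent a value that he is guaranteed by replacing that agent, and a sequence which carries out the replacement without hurting anyone else. We use this tool inside an ascending price algorithm. The algorithm stores sequences rather than allocations, and never finds out which allocation a sequence produces.

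We complement the algorithm with a lower bound of $\Omega(n^2)$ queries. We do not determine the exact exponent between $2$ and $3$.

\subsection{Related Work}

Serial dictatorships produce exactly the Pareto optimal matchings, see Abdulkadiro\u{g}lu and S\"onmez \cite{AS98}. The problem of optimizing the order through queries was introduced in \cite{CR23}. The closest work to ours is by Caragiannis, Mehlhorn and Rathi \cite{CMR25}. They learn the edge weights of the market from the items that the agents pick, and also give a truthful implementation based on VCG payments. With value queries the picks are not observed, and our algorithm does not try to learn the edge weights.

The outer loop of our algorithm is the Hungarian method \cite{Kuhn55}, in the weight splitting form that Frank \cite{Frank81} gave for matroid intersection. In a matching market its dual variables are the minimum Walrasian prices, which equal the VCG payments \cite{Leonard83,DGS86}. Each positive minimum price is held up by a chain of indifferent buyers, and Hassidim and Mansour \cite{HM15} turn these chains into an order of sale for a sequential auction. We also represent such chains by orders, with one sequence for each agent who can be displaced. What is new here is the way to find and follow the chains without observing the picks.

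\subsection{Paper Organization}

Section \ref{sec:model} defines the model. Section \ref{sec:lower} gives the lower bound, which also illustrates how little a query can reveal. In Section \ref{sec:structure} we characterize what happens when an agent is deleted from a sequence, and show how to replace one agent by another. Section \ref{sec:alg} presents the algorithm and proves Theorem \ref{thm:main}. The VCG payments are deferred to Appendix \ref{app:vcg}.

\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Basic setting:} There is a set $N$ of $n$ agents, and a matroid on a finite ground set $E$, with closure operator $\cl$. The ground set is partitioned into sets $E_i$, one for each agent $i$. Every element $f$ has a value $w(f)\ge 0$. Agent $i$ has a strict ranking $\succ_i$ of $E_i$, such that $f\succ_i f'$ implies $w(f)\ge w(f')$.

A {\em sequence} $\sigma$ is an ordered list of distinct agents. The agents act in this order. If $B$ is the set of elements picked so far, agent $i$ picks the highest ranked element of $E_i\setminus\cl(B)$, and picks nothing if this set is empty. We write $B(\sigma)$ for the set of all picks, which is independent. The welfare of $\sigma$ is $w(B(\sigma))$. A sequence is {\em proper} if every agent in it picks an element. We write $\sigma-c$ for $\sigma$ without agent $c$, and $\sigma|S$ for the subsequence of the agents in $S$.

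A set is {\em feasible} if it is independent and has at most one element of each $E_i$. For $J\subseteq N$ let $E_J=\bigcup_{i\in J}E_i$, and let $\OPT(J)$ be the maximum value of a feasible subset of $E_J$. No sequence has welfare above $\OPT(N)$.

\smallskip
\noindent{\bf Queries.} For an agent $i$ who is not in $\sigma$, a value query returns
\[
v_i(\sigma)=\max\{w(f): f\in E_i\setminus \cl(B(\sigma))\},
\]
where the maximum of the empty set is $0$. The algorithm is given $n$ and access to these queries, and nothing else. A {\em full query} runs a sequence of all the agents and returns every pick and its value. One full query can simulate any value query.

\smallskip
\noindent{\bf Matchings and arborescences.} In a matching market the elements are the agent-item pairs, and a set is independent if it uses every item at most once. In the arborescence problem the agents are the nodes of a complete directed graph, and each picks his best outgoing edge that does not close a directed cycle. An agent who has not acted yet is the root of his component. Hence his edge closes a directed cycle exactly when it closes an undirected one, and the constraint is the graphic matroid.

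\smallskip
\noindent{\bf Heaviest sets.} Let $B$ be independent and $f\in\cl(B)$. The {\em support} of $f$ is the set of $b\in B$ with $f\notin\cl(B-b)$. A subset of $B$ spans $f$ if and only if it contains the support of $f$. Given real weights $\hw$, an independent set is {\em heaviest} if it has maximum weight among all independent sets. We use the standard optimality condition of the greedy algorithm \cite{Edmonds71}. A heaviest set $B$ satisfies:
\begin{itemize}
\item[(H1)] $\hw(b)\ge0$ for every $b\in B$.
\item[(H2)] $\hw(f)\le0$ for every $f\notin\cl(B)$.
\item[(H3)] $\hw(f)\le\hw(b)$ for every $f\in\cl(B)$ and every $b$ in the support of $f$.
\end{itemize}
Conversely, an independent set $B$ is heaviest if it satisfies (H1) and, for every $x>0$, the elements of $B$ of weight at least $x$ span all the elements of weight at least $x$.

\section{A Quadratic Lower Bound}\label{sec:lower}

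A full query returns $n$ values, so one might hope that about $n$ of them are enough. This is not the case.

\begin{theorem}\label{thm:lower}
Let $n\ge3$ be odd. For matchings, and also for arborescences, a randomized algorithm that makes at most $q$ full queries and finds an optimal order with probability at least $1/2$ on every instance has $q\ge (n^2-1)/8-1$.
\end{theorem}

\begin{proof}
Let $n=2k+1$. There are {\em searchers} $s_0,\dots,s_k$ and {\em owners} $o_1,\dots,o_k$. Let $c_r=2(k+1-r)$ for $1\le r\le k$, and let $L=2k+2$. Options which are not mentioned below have value $0$, and are ranked last in some fixed order.

In the matching instance the items are $x_1,\dots,x_k$, $y_1,\dots,y_k$ and one more item. Every searcher values each $x_r$ at $L$, and values $y_r$ at $c_r$. Owner $o_r$ values $y_r$ at $c_r$. In the arborescence instance, searcher $s_i$ values the edge to $s_{(i+1)\bmod (k+1)}$ at $L$, and the edge to $o_r$ at $c_r$. Owner $o_r$ values the edge to $s_0$ at $c_r$. In both instances we call the option that a searcher values at $c_r$ his {\em option $r$}.

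Consider any order of all the agents. Until the last searcher $s$ acts, every searcher gets $L$ and every owner gets his first choice. Then $s$ has no option of value $L$ left. He takes option $r$ for the smallest $r$ such that $o_r$ has not acted, and in this case $o_r$ gets $0$. We then say that the order {\em tests} the pair $(s,r)$. If all the owners have acted, $s$ gets $0$ and no pair is tested. In either case the welfare is at most $W=kL+\sum_r c_r$.

Now choose one of the $k(k+1)$ pairs $(s^*,r^*)$ uniformly at random, and add $1$ to the value of $s^*$ for option $r^*$. No ranking changes. An order which ends with $s^*,o_{r^*}$ has welfare $W+1$. An order which does not test $(s^*,r^*)$ has the same picks and values as before, and is therefore not optimal.

Fix the random bits of the algorithm, and run it on the unmodified instance. Its queries and its output test at most $q+1$ pairs. If $(s^*,r^*)$ is not one of them, the algorithm behaves in the same way on the modified instance, and fails. Hence it succeeds with probability at most $(q+1)/(k(k+1))$, and $k(k+1)=(n^2-1)/4$.
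\end{proof}

\section{Dependencies in a Sequence}\label{sec:structure}

In this section we fix a proper sequence $\sigma$. Let $b_i$ be the pick of agent $i$, let $B=B(\sigma)$, and let $b(S)=\{b_i:i\in S\}$. For $f\in\cl(B)$, let $C(f)$ be the set of agents whose picks form the support of $f$.

An element $f\succ_i b_i$ is spanned by the picks made before $i$ acts. This motivates the following definition.

\begin{definition}
Agent $i$ {\em needs} agent $j$ if $j\in C(f)$ for some $f\succ_i b_i$. A set $S$ of agents of $\sigma$ is {\em closed} if it contains every agent who is needed by a member of $S$.
\end{definition}

If $i$ needs $j$, then $j$ precedes $i$ in $\sigma$. The algorithm does not know this relation.

\begin{claim}\label{claim:reorder}
Consider a sequence of some of the agents of $\sigma$, in which every agent comes after all the agents he needs. Then every agent $i$ in it picks $b_i$.
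\end{claim}

\begin{proof}
By induction, the agents before $i$ make their original picks. These picks span every $f\succ_i b_i$, and they do not span $b_i$ since $B$ is independent.
\end{proof}

In particular, if $S$ is closed then $\sigma|S$ is proper, and it has the same picks and the same needs as in $\sigma$. We now characterize the effect of deleting one agent.

\begin{lemma}\label{lem:delete}
Let $c$ be an agent of $\sigma$. Then $\sigma-c$ is proper, and there is a chain of agents $c=j_0,j_1,\dots,j_t$, with $t\ge0$, such that:
\begin{enumerate}
\item Each $j_{s+1}$ needs $j_s$, and nobody needs $j_t$.
\item In $\sigma-c$ the agents $j_1,\dots,j_t$ pick elements that they rank higher than their original picks, and all the other agents keep their picks.
\item $\cl(B(\sigma-c))=\cl(B-b_{j_t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The agents before $c$ are not affected. We scan the agents after $c$, and build the chain as we go. Let $P$ be the set of agents of $\sigma$ passed so far, including $c$, and let $j$ be the current end of the chain. The invariant is that the picks made so far in $\sigma-c$ have closure $\cl(b(P-j))$. This holds at the start, with $j=c$.

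Let $i$ be the next agent. Every $f\succ_i b_i$ lies in $\cl(b(P))$. If $i$ does not need $j$, all these elements lie in $\cl(b(P-j))$. So $i$ picks $b_i$, and the invariant is kept.

If $i$ needs $j$, one of these elements is available. So $i$ picks some $f\succ_i b_i$, and $f\in\cl(b(P))\setminus\cl(b(P-j))$. The closure of the picks becomes $\cl(b(P))$. We append $i$ to the chain, and the invariant holds for the set $P+i$ and the new end $i$.

Finally, an agent who needs $j_t$ would come after $j_t$, and would have extended the chain.
\end{proof}

Next fix an agent $a$ who is not in $\sigma$, and let $\beta=v_a(\sigma)$. For every agent $j$ of $\sigma$ define
\[
d(j)=\max\big(\{\beta\}\cup\{w(f): f\in E_a\cap\cl(B),\ j\in C(f)\}\big).
\]
This is what $a$ would get if $b_j$ were removed and nobody else moved. More generally, if $\rho$ is a sequence without $a$ whose picks have closure $\cl(b(S))$, then
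\begin{equation}\label{eq:value}
v_a(\rho)=\max\big(\{\beta\}\cup\{d(j): j\text{ in }\sigma,\ j\notin S\}\big).
\end{equation}
We cannot measure $d(j)$ directly, since other agents do move when $j$ is deleted. We measure the following quantity instead.

\begin{definition}
The {\em grade} of an agent $j$ of $\sigma$, with respect to $a$, is defined from the end of $\sigma$ to its start by
\[
g(j)=\max\big(\{d(j)\}\cup\{g(h): h\text{ needs }j\}\big).
\]
\end{definition}

Note that $g(j)\ge d(j)\ge\beta$, and that $g(j)\ge g(h)$ whenever $h$ needs $j$.

\begin{lemma}\label{lem:grades}
All the grades can be computed with $O(n\log n)$ value queries.
\end{lemma}

\begin{proof}
We query $\beta$, and then process the agents from last to first. Suppose that the grades of the agents after $c$ are known. For $\theta\ge\beta$, let $S_\theta$ consist of $c$, all the agents before $c$, and the agents after $c$ whose grade exceeds $\theta$. This set is closed and is known to the algorithm. Every agent outside it has grade at most $\theta$. Consider the query
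\[
q(\theta)=v_a\big((\sigma|S_\theta)-c\big).
\]
Apply Lemma \ref{lem:delete} to $\sigma|S_\theta$, and let $j$ be the end of the chain. Then $g(j)\le g(c)$, and nobody in $S_\theta$ needs $j$. By (\ref{eq:value}), $q(\theta)$ is the maximum of $d(j)$ and of terms which are at most $\theta$. There are two cases:
\begin{itemize}
\item If $g(c)\le\theta$, then $d(j)\le\theta$, and so $q(\theta)\le\theta$.
\item If $g(c)>\theta$, then $g(j)>\theta$, since either $j=c$ or $j$ is a member of $S_\theta$ who comes after $c$. The agents who need $j$ are outside $S_\theta$ and have smaller grades. Hence $d(j)=g(j)$, and $q(\theta)=g(j)>\theta$.
\end{itemize}
So one query decides whether $g(c)>\theta$. If $g(c)\le\beta$, then $g(c)=\beta$. Otherwise let $\Theta$ consist of $\beta$ and the grades of the agents after $c$, and find by binary search the largest $\theta\in\Theta$ with $g(c)>\theta$.

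We claim that $q(\theta)=g(c)$ for this $\theta$. We know that $q(\theta)=g(j)$, so this is clear if $j=c$. If $j\ne c$, then $g(j)\in\Theta$ and $g(j)>\theta$. The choice of $\theta$ gives $g(c)\le g(j)$, and hence $g(c)=g(j)$. We used $O(\log n)$ queries for agent $c$.
\end{proof}

The grades tell us how to replace $c$ by $a$. We move $a$ ahead of everyone whose grade is smaller than that of $c$.

\begin{lemma}\label{lem:replace}
Let $c$ be an agent of $\sigma$ with $g(c)>\beta$. Let $X=\{j:g(j)\ge g(c)\}$, and let $Y$ be the set of the other agents of $\sigma$. The sequence
\[
\sigma'=\big((\sigma|X)-c,\ a,\ \sigma|Y\big)
\]
is proper, and $a$ gets value at least $g(c)$ in it. Every other agent $h$ of $\sigma'$ either keeps his pick or gets an element that he ranks higher. In the second case $g(h)=g(c)$, and there is a chain of needs from $h$ to $c$.
\end{lemma}

\begin{proof}
The set $X$ is closed. Apply Lemma \ref{lem:delete} to $\sigma|X$, and let $j$ be the end of the chain. The members of the chain are in $X$ and have grade at most $g(c)$, so their grade is exactly $g(c)$. This proves the statement for the agents of $X-c$.

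Nobody in $X$ needs $j$, and the agents of $Y$ have smaller grades. Hence $d(j)=g(j)=g(c)$. When $a$ acts, the picks have closure $\cl(b(X-j))$. By (\ref{eq:value}) he gets value at least $g(c)>\beta\ge0$. Let $f$ be his pick.

Since $w(f)>\beta$, we have $f\in\cl(B)$. Every $h\in C(f)$ has $g(h)\ge w(f)\ge g(c)$, so $C(f)\subseteq X$. Thus $f\in\cl(b(X))\setminus\cl(b(X-j))$, and after $a$ acts the picks have closure $\cl(b(X))$. From this point on, the agents of $Y$ face the same choices as in the sequence $(\sigma|X,\sigma|Y)$. By Claim \ref{claim:reorder} they keep their picks.
\end{proof}

In the example of the introduction, $h$ has grade $0$ and $c$ has a positive grade. The lemma therefore gives the sequence $(a,h)$, as desired.

\section{Finding an Optimal Order}\label{sec:alg}

\subsection{Certified Sequences}

Let $J$ be a set of agents, and give each $i\in J$ a {\em utility} $u_i\ge0$. The {\em reduced weight} of $f\in E_i$ is $\hw(f)=w(f)-u_i$. The reduced weight of a picked element plays the role of its price. From now on, heaviest means heaviest for $\hw$ among all the independent subsets of $E_J$, including those with several elements of the same agent.

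\begin{definition}
The utilities $u$ {\em certify} a proper sequence $\sigma$ of agents of $J$ if $B(\sigma)$ is heaviest, and $u_i=0$ for every $i\in J$ who is not in $\sigma$.
\end{definition}

\begin{claim}\label{claim:certify}
A certified sequence has welfare $\OPT(J)$.
\end{claim}

\begin{proof}
Every feasible $F\subseteq E_J$ satisfies
\[
w(F)\le\hw(F)+\sum_{i\in J}u_i\le\hw(B(\sigma))+\sum_{i\in J}u_i=w(B(\sigma)).
\]
\end{proof}

Prices respect the dependencies of Section \ref{sec:structure}.

\begin{claim}\label{claim:prices}
Let $\tau$ be a proper sequence with picks $b_i$, such that $B(\tau)$ is heaviest.
\begin{enumerate}
\item If $i$ needs $j$, then $\hw(b_i)\le\hw(b_j)$.
\item If $a\in J$ is not in $\tau$, then $v_a(\tau)\le u_a$, and the grades with respect to $a$ satisfy $g(c)\le u_a+\hw(b_c)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $i$ needs $j$ because of $f\succ_i b_i$, then $\hw(b_i)\le\hw(f)\le\hw(b_j)$ by (H3). The bound $v_a(\tau)\le u_a$ follows from (H2) and $u_a\ge0$. Together with (H1) and (H3) it gives $d(j)\le u_a+\hw(b_j)$ for every $j$. Finally, $g(c)=d(j)$ where $j=c$ or there is a chain of needs from $j$ to $c$. In both cases $\hw(b_j)\le\hw(b_c)$.
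\end{proof}

\subsection{The Algorithm ({\tt Blind-Order})}

We start with $J=\emptyset$ and the empty sequence, and add the agents one at a time. Each addition is a {\em phase}. A phase starts with a certified sequence $\sigma$, whose set of agents we denote by $A$, and with a new agent $z$, who is added to $J$.

During the phase we grow a set $Z\subseteq A+z$. For each $a\in Z$ we store a sequence $\tau_a$ of the agents $A+z-a$. When $a$ enters $Z$ we query $\beta_a=v_a(\tau_a)$, and use Lemma \ref{lem:grades} to compute the grades $g_a(\cdot)$ in $\tau_a$ with respect to $a$. The sequence $\tau_a$ and these numbers do not change afterwards.

The phase starts by setting $u_z=v_z(\emptyset)$, $Z=\{z\}$ and $\tau_z=\sigma$. For every $c\in A$ we query his value in $\sigma$, and let $p_c$ be this value minus $u_c$. We then repeat the following steps.
\begin{enumerate}
\item {\em Raise prices.} Let $\delta$ be the minimum of the numbers
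\[
u_a-\beta_a\quad(a\in Z)\qquad\text{and}\qquad u_a+p_c-g_a(c)\quad(a\in Z,\ c\in A\setminus Z).
\]
Subtract $\delta$ from $u_a$ for every $a\in Z$.
\item {\em Stop if possible.} If $u_a=\beta_a$ for some $a\in Z$, the phase ends. The new sequence is $\tau_a$ if $\beta_a=0$, and $(\tau_a,a)$ if $\beta_a>0$.
\item {\em Displace an agent.} Otherwise, choose $a\in Z$ for which some $c\in A\setminus Z$ has $g_a(c)=u_a+p_c$. Among all such $c$, take the one who is last in $\tau_a$. Let $\tau_c$ be the sequence obtained from $\tau_a$ by replacing $c$ with $a$ as in Lemma \ref{lem:replace}, and add $c$ to $Z$.
\end{enumerate}
After the last phase, we append the agents who are not in the sequence in any order.

\begin{theorem}\label{thm:phase}
Every phase ends with a certified sequence, after $O(n^2\log n)$ value queries.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:phase}}

Write $B_a=B(\tau_a)$. The proof is by induction on the steps of the phase, with the following inductive claim.

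\begin{claim}\label{claim:inv}
All the utilities are nonnegative, and they are zero on $J\setminus(A+z)$. In addition, for every $a\in Z$:
\begin{itemize}
\item[(a)] The sequence $\tau_a$ is proper, and $B_a$ is heaviest.
\item[(b)] Every element of $B_a$ is in $B_z$, or belongs to an agent who entered $Z$ before $a$.
\end{itemize}
\end{claim}

For the base case, note that $u_z=v_z(\emptyset)$ gives a nonpositive reduced weight to every element of $E_z$ which is not a loop. So $B(\sigma)$ stays heaviest when $z$ is added to $J$.

By (b), an agent $c\in A\setminus Z$ has the same pick in all the stored sequences. His utility has not changed in this phase, so the reduced weight of this pick is $p_c$. For the inductive step we need two lemmas.

\begin{lemma}\label{lem:raise}
Step 1 preserves Claim \ref{claim:inv}.
\end{lemma}

\begin{proof}
By Claim \ref{claim:prices} we have $\delta\ge0$. Since $\delta\le u_a-\beta_a\le u_a$ for $a\in Z$, the utilities stay nonnegative. Let $\hw$ and $\hw'$ be the reduced weights before and after the step, and let $u$ denote the utilities before it. Then $\hw'=\hw+\delta$ on $E_Z$, and $\hw'=\hw$ elsewhere.

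We first show that $B_z$ is heaviest for $\hw'$. Condition (H1) still holds. Fix $x>0$ and let
\[
G=\cl\{b\in B_z:\hw'(b)\ge x\}.
\]
We have to show that every $f\in E_J$ with $\hw'(f)\ge x$ is in $G$. If $f\notin E_Z$, then $\hw(f)\ge x$, and this follows from (H2), (H3) and $\hw'\ge\hw$.

For $f\in E_a$ with $a\in Z$, we use induction on the order in which the agents entered $Z$. We have $w(f)>u_a-\delta\ge\beta_a$, and so $f\in\cl(B_a)$. Let $b$ be an element of the support of $f$ in $B_a$, and let $j$ be the agent who picks it. We claim that $\hw'(b)\ge\hw'(f)$. If $j\in Z$, this follows from (H3), since both weights grew by $\delta$. If $j\notin Z$, then $g_a(j)\ge w(f)$, and the choice of $\delta$ gives
\[
\hw'(b)=p_j\ge g_a(j)-u_a+\delta\ge\hw'(f).
\]
Hence $\hw'(b)\ge x$. By (b), either $b\in B_z$ or $b$ belongs to an agent who entered $Z$ before $a$. In the first case $b\in G$ by definition, and in the second case $b\in G$ by induction. So $G$ contains the support of $f$, and therefore $f\in G$.

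Thus $B_z$ is heaviest for $\hw'$. Each $B_a$ has the same $\hw$-weight as $B_z$, and both sets contain exactly $|Z|-1$ elements of $E_Z$. So they also have the same $\hw'$-weight, and $B_a$ is heaviest too.
\end{proof}

\begin{lemma}\label{lem:displace}
Step 3 is well defined, and preserves Claim \ref{claim:inv}.
\end{lemma}

\begin{proof}
If the phase did not stop, the minimum in Step 1 was attained by a pair $(a,c)$, and now $g_a(c)=u_a+p_c$. So a pair can be chosen. For the chosen pair $u_a>\beta_a$ and $p_c\ge0$. Hence $g_a(c)>\beta_a$, Lemma \ref{lem:replace} applies, and $\tau_c$ is proper.

Compare $B_c$ with $B_a$. We lose the pick of $c$, whose reduced weight is $p_c$. We gain the pick of $a$, whose reduced weight is at least $g_a(c)-u_a=p_c$. No other agent loses value. So $\hw(B_c)\ge\hw(B_a)$, which proves (a).

For (b), it suffices to show that every agent $h\ne a,c$ who changes his pick is already in $Z$. Suppose that $h\notin Z$. By Lemma \ref{lem:replace}, $g_a(h)=g_a(c)$, and there is a chain of needs from $h$ to $c$ in $\tau_a$. So $h$ comes after $c$ in $\tau_a$, and $p_h\le p_c$ by Claim \ref{claim:prices}. The same claim gives
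\[
g_a(h)\le u_a+p_h\le u_a+p_c=g_a(c)=g_a(h).
\]
Hence $g_a(h)=u_a+p_h$. This contradicts the choice of $c$ as the last such agent.
\end{proof}

Each execution of Step 3 adds an agent to $Z$, so the phase reaches the stopping condition with some $a\in Z$. If $\beta_a=0$, then $u_a=0$ and $\tau_a$ is certified. If $\beta_a>0$, then in $(\tau_a,a)$ agent $a$ picks an element of value $\beta_a=u_a$. Its reduced weight is zero, so the set of picks is still heaviest. This sequence contains all of $A+z$, and is certified.

The start of the phase uses at most $n$ queries, and each member of $Z$ uses $O(n\log n)$ more. This proves Theorem \ref{thm:phase}.

After $n$ phases we have a certified sequence for $J=N$. By Claim \ref{claim:certify} its welfare is $\OPT(N)$, and appending the remaining agents cannot lower it. Theorem \ref{thm:main} follows.

\begin{corollary}
For matchings and for arborescences, an optimal order can be found with $O(n^3\log n)$ value queries, and $\Omega(n^2)$ queries are necessary. Both bounds also hold for full queries.
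\end{corollary}

\appendix

\section{VCG Payments}\label{app:vcg}

In this appendix we show that the algorithm also finds the VCG payments. The payment of an agent is his value in the final order minus his utility $u_i$.

\begin{theorem}\label{thm:vcg}
At the end of every phase, $u_i=\OPT(J)-\OPT(J-i)$ for every $i\in J$.
\end{theorem}

For a vector $u\ge0$ indexed by all the agents, let $\Phi(u)$ be the maximum reduced weight of an independent subset of $E$. As in Claim \ref{claim:certify}, for every set $J$ of agents,
\begin{equation}\label{eq:dual}
\OPT(J)\le\Phi(u)+\sum_{i\in J}u_i.
\end{equation}
Let $K=\max_f w(f)$. If we run the algorithm on $J$ and set $u_i=K$ for $i\notin J$, then (\ref{eq:dual}) holds with equality. The following fact is standard, and we include its short proof.

\begin{claim}\label{claim:submod}
The function $\OPT$ is submodular.
\end{claim}

\begin{proof}
By the greedy algorithm, $\Phi(u)=\int_0^\infty\rank\{f:\hw(f)\ge x\}\,dx$. Taking the coordinatewise minimum of two vectors takes the union of their level sets, and taking the maximum takes the intersection. Since the rank is submodular,
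\[
\Phi(u\wedge u')+\Phi(u\vee u')\le\Phi(u)+\Phi(u').
\]
Let $u$ and $u'$ give equality in (\ref{eq:dual}) for $J$ and $J'$. Apply (\ref{eq:dual}) to $J\cup J'$ with $u\wedge u'$, and to $J\cap J'$ with $u\vee u'$. The two linear terms add up to at most $\sum_{i\in J}u_i+\sum_{i\in J'}u'_i$. Hence $\OPT(J\cup J')+\OPT(J\cap J')\le\OPT(J)+\OPT(J')$.
\end{proof}

\begin{proof}{\bf (of Theorem \ref{thm:vcg})}
We use induction on the phases. Consider the end of the phase in which $z$ was added. Applying (\ref{eq:dual}) to $J-i$ gives $u_i\le\OPT(J)-\OPT(J-i)$. It remains to show the reverse inequality.

If $i\in Z$, then $B_i$ is heaviest, and contains one element of every agent of $A+z-i$. The agents of $J\setminus(A+z)$ have zero utility. So $w(B_i)=\OPT(J)-u_i$, and therefore $\OPT(J-i)\ge\OPT(J)-u_i$.

If $i\notin Z$, then $u_i$ did not change in this phase. By the inductive hypothesis and Claim \ref{claim:submod},
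\[
u_i=\OPT(J-z)-\OPT(J-z-i)\ge\OPT(J)-\OPT(J-i).
\]
\end{proof}

\end{document}
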